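\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Riemann-Hilbert characterization of biorthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuijlaars and McLaughlin that the
biorthogonal polynomials of the two-matrix model are determined by a
Riemann-Hilbert problem. All rows of the problem reduce to one square linear
system, and Rolle's theorem shows that this system is nonsingular. No
determinant is used, and the existence of the polynomials is obtained on the
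way instead of being quoted.
\end{abstract}

\section{Introduction}

Two potentials $V, W : \mathbb R \to \mathbb R$ and a real number
$\tau \neq 0$ define the bilinear form
\begin{equation} \label{pairing}
  \langle p, q \rangle
  = \iint_{\mathbb R^2} p(x) q(y) e^{-V(x)-W(y)+2\tau xy} \, dx \, dy,
\end{equation}
which we assume to converge absolutely for all polynomials $p$ and $q$.
Its biorthogonal polynomials are the monic polynomials $p_k$ and $q_k$ of
degree $k = 0,1,2,\ldots$ such that
\begin{equation} \label{biorth}
  \langle p_k, q_j \rangle = 0, \qquad j \neq k.
\end{equation}

Their existence and uniqueness is a theorem of Ercolani and McLaughlin
\cite{EM}. The usual proof writes the determinant of the bimoments
$\langle x^a, y^b \rangle$, $0 \leq a,b < k$, as a $2k$-fold integral and
appeals to the total positivity of the exponential kernel; see also
\cite{Mehta} and \cite[Section 2]{BGS}. Riemann-Hilbert problems for $p_k$
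were found in \cite{BEH,EM,Kapaev,KM}. We are concerned with that of Kuijlaars
and McLaughlin \cite{KM}. Their proof starts from the theorem of \cite{EM} and
identifies $p_k$ as a multiple orthogonal polynomial. It obtains uniqueness of
the solution from its determinant, verifies the first row, and then constructs
and normalizes the other rows. Daems and Kuijlaars \cite[Section 3]{DaK} later
solved a more general problem block by block, under a nondegeneracy hypothesis.
In the present case that hypothesis again comes from \cite{EM}.

This note proves the theorem of \cite{KM} without using any of these results.
The main point is that for each real polynomial $p \neq 0$ one can write down a
polynomial $q$ of no larger degree with $\langle p,q\rangle \neq 0$. This gives
existence and uniqueness for all rows at once.

The individual tools are old. The use of Rolle's theorem in Section 2 is the
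proof of Laguerre's rule of signs \cite{Laguerre}, \cite[Part V]{PS}. Testing a
function against the polynomial that vanishes at its sign changes is familiar
from orthogonal polynomials. In \cite{BGS} sign changes are used to locate the
zeros of biorthogonal polynomials, after existence has been settled by
determinants. In Section 3, the passage from a Riemann-Hilbert problem to
moment conditions is that of \cite{FIK,VAGK,DaK}, and the integration by parts
is a one-step form of the one in \cite{KM}.

Interest in the theorem comes from the two-matrix model, whose eigenvalue
correlations are expressed through $p_k$ and $q_k$ \cite{EyM}. The problem
stated below is the starting point of the steepest descent analysis of Duits
and Kuijlaars \cite{DuK}. A version on a complex contour underlies recent work
on the Ising model on random maps \cite{DHL}.

From now on $W$ is a polynomial of degree $d = r+1$. The convergence of
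(\ref{pairing}) forces $d \geq 2$ to be even and the leading coefficient to be
positive. For $k \in \mathbb N_0$ and $j = 0, \ldots, r-1$ we put
\[
  w_j(x) = \int y^j e^{-V(x)-W(y)+2\tau xy} \, dy,
  \qquad
  n_j = \left\lfloor \frac{k+r-1-j}{r} \right\rfloor .
\]
For an integer $l \geq 0$ we then have
\begin{equation} \label{indices}
  l < n_j \quad \Longleftrightarrow \quad rl + j < k.
\end{equation}

\subsection*{Riemann-Hilbert problem for $Y$}

We seek $Y : \mathbb C \setminus \mathbb R \to \mathbb C^{d \times d}$ subject
to the following conditions.
\begin{enumerate}
\item[(a)] The entries of $Y$ are analytic in both half-planes.
\item[(b)] The boundary values $Y_+$ from above and $Y_-$ from below are
related on $\mathbb R$ by
\[
  Y_+ = Y_- \begin{pmatrix} 1 & w \\ 0 & I_r \end{pmatrix},
  \qquad w = (w_0, \ldots, w_{r-1}).
\]
\item[(c)] For $z \to \infty$,
\[
  Y(z) = \bigl(I + O(1/z)\bigr)
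  \diag\bigl(z^k, z^{-n_0}, \ldots, z^{-n_{r-1}}\bigr).
\]
\end{enumerate}

The solution is expressed through the Cauchy transform
\[
  C(g)(z) = \frac{1}{2\pi i} \int \frac{g(x)}{x-z} \, dx .
\]

\begin{theorem} \label{main}
The biorthogonal polynomials exist and are unique. For every
$k \in \mathbb N_0$ the problem {\rm (a)--(c)} has exactly one solution, namely
\begin{equation} \label{formulaY}
  Y = \begin{pmatrix}
  p_k & C(p_k w_0) & \cdots & C(p_k w_{r-1}) \\[4pt]
  p_{k-1}^{(0)} & C(p_{k-1}^{(0)} w_0) & \cdots & C(p_{k-1}^{(0)} w_{r-1}) \\
  \vdots & \vdots & & \vdots \\
  p_{k-1}^{(r-1)} & C(p_{k-1}^{(r-1)} w_0) & \cdots & C(p_{k-1}^{(r-1)} w_{r-1})
  \end{pmatrix} + E .
\end{equation}
Here the $p_{k-1}^{(j)}$ are polynomials of degree less than $k$, and
$E = \diag(0, \delta_{n_0,0}, \ldots, \delta_{n_{r-1},0})$, which is zero for
$k \geq r$.
\end{theorem}

\begin{remark}
The case $d = 4$ is \cite[Theorem 1.1]{KM}, and the general case is
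\cite[Remark 1.2]{KM}. The term $E$ is absent there, but it is needed for
$k < r$. In that case (c) requires $Y_{dd} \to 1$, while a Cauchy transform
tends to zero along the imaginary axis.
\end{remark}

\begin{remark} \label{scalar}
Like the earlier proofs, ours uses the scalar theorems of Sokhotskii-Plemelj
and Liouville. We need them in the following form, for integers $m \geq 0$.
\begin{enumerate}
\item[(P)] If $g = x^m w_j$, then $C(g)$ is analytic off $\mathbb R$, has the
jump $C(g)_+ - C(g)_- = g$, and is $O(1/z)$.
\item[(L)] If $F$ is analytic off $\mathbb R$, $F_+ = F_-$, and
$z^{-m} F(z) = O(1/z)$, then $F$ is a polynomial of degree less than $m$
(so $F = 0$ if $m = 0$).
\end{enumerate}
The sense of the limits in (b) and (c) is left implicit in \cite{KM}. If each
$x^m w_j$ is uniformly H\"older continuous, as it is for polynomial $V$, we take
continuous boundary values and uniform $O$-terms. For arbitrary $V$ the jump
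need not be continuous. We then take boundary values as distributions and read
$O(1/z)$ as $O(1/|\im z|)$. Both (P) and (L) hold in either setting, as we
recall in Remark \ref{check}, and the proof of the theorem is the same.
\end{remark}

\section{Sign changes}

The following lemma is all that we need to know about the positivity of the
weight in (\ref{pairing}).

\begin{lemma} \label{signs}
If a real polynomial $p \neq 0$ changes sign at exactly $m$ points, then
$\langle p, q \rangle \neq 0$ for some real polynomial $q$ of degree at most $m$.
\end{lemma}

\begin{proof}
Put
\[
  Tp(y) = \int p(x) e^{-V(x)+2\tau xy} \, dx .
\]
Since $\langle 1,1\rangle < \infty$, the integral $T1(y)$ is finite for almost
every $y$. Hence $e^{-V(x)+t|x|}$ is integrable for every $t$, and we may
differentiate under the integral sign. For real $a$ this gives
\[
  \frac{d}{dy} \Bigl( e^{-2\tau a y} \, Tp(y) \Bigr)
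  = 2\tau e^{-2\tau a y} \, T\bigl((x-a)p\bigr)(y).
\]
By Rolle's theorem, multiplying a real polynomial by $x-a$ therefore lowers the
number of distinct real zeros of its transform by at most one. Let
$a_1, \ldots, a_m$ be the points where $p$ changes sign. Then
$(x-a_1) \cdots (x-a_m) p$ is of one sign, so its transform has no real zeros.
Thus $Tp$ has at most $m$ real zeros.

Take $q(y) = \prod (y-b)$, where $b$ runs over the points at which $Tp$ changes
sign. Then $\deg q \leq m$, and $q \, Tp$ is of one sign with finitely many
zeros. Consequently
\[
  \langle p, q \rangle = \int q(y) \, Tp(y) \, e^{-W(y)} \, dy \neq 0 .
  \qedhere
\]
\end{proof}

As $m \leq \deg p$, the lemma shows that for every $k$
\begin{equation} \label{invertible}
  \mbox{the real matrix } \bigl( \langle x^a, y^b \rangle \bigr)_{0 \leq a,b < k}
  \mbox{ is invertible.}
\end{equation}

\section{Proof of Theorem \ref{main}}

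\begin{proof}
The relations (\ref{biorth}) say that $\langle p_k, y^b \rangle = 0$ and
$\langle x^b, q_k \rangle = 0$ whenever $b < k$. By (\ref{invertible}) these
equations have unique monic solutions of degree $k$.

Conditions (a)--(c) constrain each row of $Y$ separately. Let
$(p, f_0, \ldots, f_{r-1})$ stand for any one row, with entries analytic off
$\mathbb R$, and let $(c, c_0, \ldots, c_{r-1})$ be the same row of the identity
matrix. The conditions on this row are
\begin{align}
  p_+ &= p_-, & z^{-k} p(z) &= c + O(1/z), \label{first} \\
  f_{j,+} - f_{j,-} &= p w_j, & z^{n_j} f_j(z) &= c_j + O(1/z). \label{others}
\end{align}
By (L), condition (\ref{first}) means that $p - cz^k$ is a polynomial of degree
less than $k$. Condition (\ref{others}) implies
$f_j = c_j \delta_{n_j,0} + O(1/z)$, so by (P) and (L) the only candidate for
$f_j$ is
\begin{equation} \label{candidate}
  f_j = c_j \delta_{n_j,0} + C(p w_j).
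\end{equation}
This function has the required jump, and it satisfies all of (\ref{others}) if
$n_j = 0$. For $n \geq 1$, division of $x^n - z^n$ by $x - z$ gives
\[
  z^n C(p w_j)(z) = C(x^n p w_j)(z)
  - \frac{1}{2\pi i} \sum_{l=0}^{n-1} \langle x^l p, y^j \rangle \, z^{n-1-l},
\]
and the first term on the right is $O(1/z)$ by (P). So the functions
(\ref{candidate}) satisfy (\ref{others}) if and only if
\begin{equation} \label{system}
  \langle x^l p, y^j \rangle = -2\pi i \, c_j \, \delta_{l,n_j-1},
  \qquad 0 \leq j < r, \quad 0 \leq l < n_j .
\end{equation}

To solve this system, put $Aq = (W'q - q')/(2\tau)$. The function
$2\tau (xq - Aq) e^{-W(y)+2\tau xy}$ is the $y$-derivative of
$q(y) e^{-W(y)+2\tau xy}$, so its integral over $y$ vanishes. Hence
$\langle xf, q \rangle = \langle f, Aq \rangle$ for all polynomials $f$ and $q$,
and the left-hand side of (\ref{system}) equals $\langle p, A^l y^j \rangle$.
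The operator $A$ raises degrees by exactly $r$. By (\ref{indices}), the
polynomials $A^l y^j$ that occur have the degrees $0, 1, \ldots, k-1$, each
once. Thus (\ref{system}) prescribes the pairings of $p$ with a basis of the
polynomials of degree less than $k$. By (\ref{invertible}), exactly one choice
of the $k$ lower coefficients of $p$ achieves this.

Every row therefore exists, is unique, and is given by (\ref{candidate}). In the
first row $c = 1$ and all $c_j$ vanish, so $p$ is monic and orthogonal to all
polynomials of lower degree, that is, $p = p_k$. In the other rows $c = 0$, so
$\deg p < k$. This is (\ref{formulaY}).
\end{proof}

\begin{remark} \label{check}
For completeness we recall why the standard facts (P) and (L) hold in the two
settings of Remark \ref{scalar}.

With continuous boundary values, (L) follows from the theorems of Morera and
Liouville. If $g$ is integrable and uniformly H\"older continuous, then $C(g)$
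extends continuously to $\mathbb R$ from each side, with jump $g$
\cite[Chapter 2]{Mus}. It is also bounded, as one sees by subtracting
$g(\re z)$ from $g(x)$ on the interval $|x - \re z| < 1$. Applying this to $xg$
as well, and using $zC(g) = C(xg) - \frac{1}{2\pi i}\int g$, we obtain (P). For
polynomial $V$ the second derivative of $x^m w_j$ is integrable by our
assumption on (\ref{pairing}), so $x^m w_j$ is even Lipschitz.

If $g$ is merely integrable, then $|C(g)(z)| \leq \|g\|_1/(2\pi |\im z|)$. For a
test function $\varphi$ we have
\[
  \int C(g)(x \pm i\varepsilon) \varphi(x) \, dx
  = - \int g(x) \, C(\varphi)(x \mp i\varepsilon) \, dx,
\]
so the jump formula follows from the one for $\varphi$ by dominated convergence.
In (L), a function analytic off $\mathbb R$ with equal distributional boundary
values is entire, by the edge-of-the-wedge theorem in one variable \cite{Rudin}.
(In particular the first column of $Y$ is entire, and the product in (b) makes
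sense.) Finally, $|z^2 - R^2| = 2R\,|\im z|$ on the circle $|z| = R$, so
$(z^2-R^2)F(z) = O(R^{m+1})$ there. The maximum principle gives
$F(z) = O(R^{m-1})$ for $|z| \leq R/2$, and Liouville's theorem applies.
\end{remark}

\section{Conclusion}

We have derived the theorem of \cite{KM} from Rolle's theorem, one integration
by parts, and the scalar facts (P) and (L). The rows of $Y$ differ only in the
data of the linear system (\ref{system}). For this reason there is no separate
uniqueness proof and no normalization argument for the lower rows, and
Lemma \ref{signs} takes the place of the multiple integrals and total
positivity behind the existence theorem of \cite{EM}. The lemma also recovers
the result of \cite{EM} on zeros: $p_k$ is orthogonal to all polynomials of
degree less than $k$, so it changes sign $k$ times, and its zeros are real and
simple.

\end{document}
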